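\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Div}{div}

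\title[Semistable reduction of spherical varieties]{Semistable reduction of spherical varieties in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth projective toroidal spherical variety over a complete discretely valued field of characteristic zero acquires strictly semistable reduction over a finite extension, whatever the residue field. The semistable model is equivariant and can be chosen to dominate any given equivariant model. We also construct regular models without extending the field. For both results, we show that all sufficiently large equivariant models are log regular, and become log smooth over a suitable extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $O$ be a complete discrete valuation ring whose fraction field $F$ has characteristic zero. If the residue field also has characteristic zero, then every smooth projective variety over $F$ has a semistable model over a finite extension of $O$ (\cite{KKMS}). The corresponding problem in mixed characteristic is a long-standing one.

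\begin{question}\label{q:main}
Suppose that $O$ has residue characteristic $p>0$, and let $X$ be a smooth projective variety over $F$. Is every projective model of $X$ dominated by a regular model, and, after a finite extension of $F$, by a semistable model?
\end{question}

The answer is affirmative for curves (see \cite{DM}). Resolution of singularities is known for arithmetic threefolds (\cite{CP}). In every dimension, a semistable model exists once $X$ is replaced by an alteration (\cite{dJ}). The recent progress on resolution reported in \cite{JS} concerns varieties over a field.

We study Question \ref{q:main} for spherical varieties, that is, normal varieties with an action of a reductive group $G$ under which a Borel subgroup has a dense orbit. Such a variety is \emph{toroidal} if every Borel-stable prime divisor that contains a $G$-orbit is $G$-stable. Toric varieties, flag varieties and all wonderful varieties are toroidal, and every spherical homogeneous space over $F$ has a smooth projective toroidal compactification.

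Degenerations of spherical varieties in residue characteristic zero are studied in \cite{AB}, and families over general bases in \cite{Wed}. Good integral models have been constructed for symmetric varieties away from the prime $2$ (\cite{DS}, \cite{Fal}) and for compactifications of reductive groups (\cite{Li}, \cite{Nat}). To our knowledge, Question \ref{q:main} was open for general wonderful varieties. We answer it for all equivariant models of smooth toroidal varieties.

\begin{thmA}[Theorem \ref{thm:main}]
Let $O$ be a discrete valuation ring with fraction field $F$ of characteristic zero, and let $G$ be a split reductive group over $O$. Let $X$ be a smooth projective toroidal spherical $G_F$-variety with open orbit $X^\circ$, and let $\mathcal X$ be a projective equivariant model of $X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mathcal X$ is dominated by a regular projective equivariant model $Y$ of $X$ such that $Y\setminus X^\circ$ is a simple normal crossing divisor.
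\item If $O$ is complete, then after a finite extension of $F$ one can choose $Y$ so that the pair $(Y,Y\setminus X^\circ)$ is strictly semistable.
\end{enumerate}
\end{thmA}

There is no restriction on the dimension or on $p$, and the residue field may be imperfect. For a spherical variety that is not toroidal, we obtain semistable reduction only after modifying the variety outside its open orbit (Corollary \ref{cor:general}).

The singular locus of an equivariant model is $G$-stable. It is therefore enough to examine the local rings at the generic points of the $G$-stable subvarieties. In residue characteristic zero, the local structure theorem (\cite{BLV}) describes these rings in terms of toric varieties. This description fails in residue characteristic $p$, already for binary quadratic forms over $\Z_2$ (Example \ref{eg:conic}). So we are led to ask the following.

\begin{question}
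Which equivariant models of a toroidal spherical variety are log regular, or log smooth over $O$?
\end{question}

\begin{thmB}[Theorem \ref{thm:large}]
Let $X$ be a projective toroidal spherical $G_F$-variety, not necessarily smooth. There is a normal projective equivariant model of $X$ such that every such model dominating it is log regular. If $O$ is complete, then after a finite extension of $F$ the same holds with log smooth in place of log regular.
\end{thmB}

For the proof, we first show that the local rings above are quasi-finite over toric rings. We then pass to the limit over all equivariant models. The limit is controlled by an Abhyankar valuation, and Kuhlmann's stability theorem (\cite{Kuh}) excludes defect. Theorem A follows from Theorem B by the subdivisions of \cite{KKMS}.

Two of the techniques have earlier sources. Lifting powers of semi-invariants is the basic tool of Knop's characteristic-free Luna--Vust theory (\cite{Kno}). Section \ref{sec:local} adapts the uniformization of Abhyankar valuations by Knaf and Kuhlmann (\cite{KK}) and by Temkin (\cite[Section 5.5]{Tem13}) to semi-valuation rings (cf.~\cite{Tem11}), which allows us to keep the generic fiber unchanged.

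\begin{notation}
We fix a discrete valuation ring $O$ with uniformizer $\pi$, residue field $\kappa$ and fraction field $F$ of characteristic zero. In particular, $O$ is excellent. We also fix a split reductive group $G$ over $O$ and a Borel subgroup $B=TU$. The henselization of a local ring $R$ is $R^h$, and its residue field is $\kappa(R)$. An \emph{fs} monoid is a finitely generated saturated submonoid of a lattice. It is \emph{sharp} if it has no nonzero invertible element.
\end{notation}

\section{Preliminaries}

Here we fix terminology and state the results that we use from the literature.

\subsection{Log regular pairs}

Let $(R,\m)$ be a Noetherian local ring and $P$ a sharp fs monoid. Let $P\to R$ be a homomorphism to the multiplicative monoid such that $P\setminus\{0\}$ generates an ideal $I\subseteq\m$. We call it a \emph{log regular chart} if $R/I$ is regular and
\[
\dim R=\dim R/I+\rank P^{\gp}.
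\]
Let $D$ be a closed subset of an excellent scheme $Y$. The pair $(Y,D)$ is \emph{log regular} at $y$ if $\sO_{Y,y}$ has a log regular chart such that, near $y$, the set $D$ is the union of the zero loci of the elements of $P$.

We use the following facts from \cite[Sections 4, 6--8 and 11]{Kat94} and \cite[Sections 2 and 4]{Niz}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item A ring with a log regular chart is normal, and so are the components of $D$.
\item Log regularity is preserved by generization. Applying excellence to the strata of a chart, one sees that it is an open condition.
\item The monoid $P$ (resp.~the group $P^{\gp}$) is that of the effective (resp.~all) Cartier divisors on $\Spec\sO_{Y,y}$ supported on $D$. In particular, the log structure is determined by $D$.
\item An fs log scheme which is log smooth over a log regular one is log regular.
\item Call an ideal sheaf \emph{monomial} if it is locally generated by the image of an ideal of a chart. Its stalk determines the corresponding ideal of $P$, and its normalized blow-up is the log blow-up.
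\end{enumerate}

Log smoothness over $O$ refers to the log structure given by the closed point (see \cite{Kat89}). A pair $(Y,D)$ is \emph{strictly semistable} if, Zariski locally, $Y$ is smooth over $\Spec O[t_1,\dots,t_b]/(t_1\cdots t_a-\pi)$ for some $1\le a\le b$, and $D$ is given by $t_1\cdots t_b=0$.

\begin{prop}[cf.~\cite{KKMS}, \cite{Niz}, \cite{Sai}]\label{prop:toric}
Let $(Y,D)$ be a log regular pair, flat and of finite type over $O$, such that $D$ contains the special fiber. Assume that $Y_F$ is smooth and that $D_F$ is a simple normal crossing divisor.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a sequence of normalized blow-ups of monomial ideals, not changing $Y_F$, after which $Y$ is regular and $D$ is a simple normal crossing divisor.
\item Suppose that $O$ is complete and $(Y,D)$ is log smooth over $O$. Then such blow-ups, together with a normalized finite base change, make $(Y,D)$ strictly semistable.
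\end{enumerate}
\end{prop}

\begin{proof}
The cone complex of $(Y,D)$ has a projective regular subdivision that leaves the regular cones unchanged. This gives (1); see \cite[Chapter II]{KKMS}, \cite[Section 10]{Kat94} and \cite[Section 5]{Niz}.

For (2), first apply (1). Each cone, with its lattice, is then the product of the face spanned by the vertical rays and the face spanned by the horizontal rays. Apply the theorem of Knudsen, Mumford and Waterman \cite[Chapter III]{KKMS} to the complex of vertical faces. After a base change of suitable ramification index, it gives a projective regular subdivision such that the new uniformizer has order one along every ray. Take its product with the horizontal faces. The resulting log blow-up does not change the generic fiber. It is log smooth and regular, with reduced special fiber, and hence strictly semistable.
\end{proof}

\subsection{Valuations}

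A valued field is \emph{defectless} if, for every finite extension of its henselization, the degree is the product of the ramification index and the residue degree. The field $F$ is defectless, and so is every algebraically closed valued field.

\begin{thm}[{\cite[Theorem 1.1]{Kuh}}]\label{thm:stability}
Let $L/E$ be a finitely generated extension of valued fields. Assume that $\trdeg(L/E)$ is the sum of the rational rank of $v(L^\times)/v(E^\times)$ and the transcendence degree of the residue field extension. If $E$ is defectless, then so is $L$.
\end{thm}

\subsection{Spherical varieties and their models}

Let $Y$ be a $G$-scheme of finite type over $O$. We call a point of $Y$ \emph{stable} if its closure is $G$-stable. Since $G$ is smooth with geometrically connected fibers, the generic points of a $G$-stable closed subset are stable. The action also passes to normalizations and to reduced $G$-stable closed subsets.

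From now on, $X$ is a normal projective geometrically integral $G_F$-variety such that $X_{\overline F}$ is spherical and toroidal. Let $K$ be its function field and $X^\circ$ its open orbit. Let $\Lambda\subseteq K^\times$ be the group of $B$-semi-invariant rational functions.

Every $B$-invariant rational function is constant, so $\Lambda/F^\times$ embeds in the character lattice of $T$. For an algebraic extension $F'/F$, the semi-invariants in $K\otimes_FF'$ form the group $F'^\times\Lambda$. Indeed, the coordinates of a semi-invariant with respect to a basis of $F'/F$ are semi-invariant of the same weight.

\begin{lem}\label{lem:generic}
The variety $X$ has finitely many stable points. At each of them, the maximal ideal is generated by elements of $\Lambda$, and $(X,X\setminus X^\circ)$ is log smooth over $F$. If $X$ is smooth, then $X\setminus X^\circ$ is a simple normal crossing divisor.
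\end{lem}

\begin{proof}
Remove from $X_{\overline F}$ the $B$-stable prime divisors that are not $G$-stable. By the local structure theorem (\cite{BLV}, \cite[Theorem 29.1]{Tim}), what remains is a product $N\times Z$, with $N$ a unipotent group and $Z$ a toric variety. Each $G$-orbit meets it in the product of $N$ and a torus orbit, and the semi-invariants are the scalar multiples of the characters of the torus. This proves the lemma over $\overline F$. These characters are scalar multiples of elements of $\Lambda$, so the assertions descend to $F$.
\end{proof}

\begin{defn}
A \emph{model} of $X$ is a normal integral $G$-scheme $Y$, flat and projective over $O$, which has an ample $G$-linearized line bundle and is equipped with an equivariant isomorphism $Y_F\cong X$. We put $D_Y:=Y\setminus X^\circ$. We say that $Y$ is log regular, log smooth or strictly semistable if the pair $(Y,D_Y)$ is.
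\end{defn}

To obtain a model, embed $X$ equivariantly in a projective space, choose a $G$-stable lattice, and normalize the closure of $X$. Any two models are dominated by a third, namely the normalized closure of the diagonal in their product.

We need the following consequence of the power reductivity of $G$.

\begin{thm}[\cite{FvdK}]\label{thm:power}
Let $O_1$ be a Noetherian $O$-algebra, and let $H\to H'$ be an equivariant surjection of $O_1$-algebras with rational $G_{O_1}$-actions. Then every element of $H'^U$ has a positive power in the image of $H^U$.
\end{thm}

\section{Lemmata on quasi-toric local rings}\label{sec:local}

This section contains the commutative algebra needed in Section \ref{sec:models}. The group action is not used here.

\subsection{Frames}

Let $(R,\m)$ be a normal local domain which contains $O$, is essentially of finite type over $O$, and satisfies $\pi\in\m$. Let $\Lambda\subseteq\Frac(R)^\times$ be any subgroup containing $F^\times$ such that $\Lambda/F^\times$ is finitely generated. Then $\Lambda/(\Lambda\cap R^\times)$ is a lattice. The image of $\Lambda\cap R$ in it is cut out by finitely many divisorial valuations, so it is a sharp fs monoid.

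\begin{defn}
We say that $R$ is \emph{quasi-toric} with respect to $\Lambda$ if $\Lambda\cap\m$ generates an $\m$-primary ideal and $\dim R=\rank\Lambda/(\Lambda\cap R^\times)$.
\end{defn}

\begin{lem}\label{lem:krull}
Let $P$ be a sharp fs monoid, $A$ a Noetherian local ring and $\alpha\colon P\to A$ a homomorphism. If $\alpha(P\setminus\{0\})$ generates an ideal primary to the maximal ideal, then $\dim A\le\rank P^{\gp}$.
\end{lem}

\begin{proof}
Choose an element $m_\tau$ in the relative interior of each face $\tau$ of $P$. For $1\le j\le\rank P^{\gp}$, put $\theta_j:=\sum_{\dim\tau=j}\alpha(m_\tau)$. For a prime $\q$ of $A$, the set $\{m\mid\alpha(m)\notin\q\}$ is a face. If it has dimension $j\ge1$, then exactly one term of $\theta_j$ lies outside $\q$. Hence the maximal ideal is the only prime containing all the $\theta_j$, and Krull's height theorem applies.
\end{proof}

\begin{defn}
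Let $R$ be quasi-toric of dimension $s$. A \emph{frame} of $R$ consists of elements $t_1,\dots,t_s\in\Frac(R)^\times$ and $z_1,\dots,z_d\in R^\times$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $t_j$ are multiplicatively independent modulo $R^\times$, and each has a positive power in $\Lambda R^\times$;
\item the residues of the $z_j$ form a transcendence basis of $\kappa(R)$ over $\kappa$;
\item either $\pi=t_1$, or $\pi=t^az_1$ for some $a\in\Z^s$.
\end{enumerate}
The \emph{monoid} of the frame is $P:=\{b\in\Z^s\mid t^b\in R\}$. Its \emph{ring} $A$ is the localization of $O[z,\,t^b\ (b\in P)]\subseteq R$ at the contraction of $\m$.
\end{defn}

\begin{lem}\label{lem:frame}
We have $P^{\gp}=\Z^s$, and $P\to A$ is a log regular chart. The maximal ideal of $A$ is generated by the $t^b$ with $b\in P\setminus\{0\}$, and $\kappa(A)=\kappa(z)$. Moreover, $\Frac(R)$ is finite over $\Frac(A)$, and $R$ is a localization of the integral closure of $A$ in $\Frac(R)$.
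\end{lem}

\begin{proof}
The monoid $P$ is sharp and fs, and is saturated in $\Z^s$. Every element of $\Lambda$ has a positive power in $t^{\Z^s}R^\times$, so $P\setminus\{0\}$ generates an $\m$-primary ideal. By Lemma \ref{lem:krull}, $P$ has rank $s$. Hence $P^{\gp}=\Z^s$.

Consider the quotient of the polynomial ring $O[P][z]$ by the relation in (iii). Its quotient by the ideal generated by $P\setminus\{0\}$ is $\kappa[z]$. By (ii), this ideal is the preimage of $\m$. Let $A'$ be the localization at it, so that $A$ is a quotient of $A'$. The closed fiber of $A\to R$ is Artinian, so Lemma \ref{lem:krull} gives
\[
s=\dim R\le\dim A\le\dim A'\le s.
\]
Thus $P\to A'$ is a log regular chart, $A'$ is a normal domain, and $A'=A$. Finally, $\kappa(R)$ is finite over $\kappa(A)$. So $R$ is quasi-finite over $A$, and Zariski's main theorem gives the last assertion.
\end{proof}

\subsection{Limits of quasi-toric rings}

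Let $K$ and $\Lambda$ again be attached to $X$. Consider an increasing family $(F_i)$ of finite extensions of $F$, indexed by a directed set, in one of the following two situations:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_i=F$ for all $i$;
\item $O$ is complete and $\bigcup_iF_i=\overline F$.
\end{enumerate}
Let $O_i$ be the valuation ring of $F_i$, and let $\pi_i$ be a uniformizer, with $\pi_i=\pi$ in case (a). Put $F_\infty:=\bigcup F_i$ and $\Lambda_\infty:=F_\infty^\times\Lambda$.

\begin{prop}\label{prop:limit}
For each $i$, let $R_i$ be a local ring with fraction field $KF_i$ which is quasi-toric over $O_i$ with respect to $F_i^\times\Lambda$. Assume that $R_j$ dominates $R_i$ for $i\le j$, and that $R:=\bigcup R_i$ satisfies the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $f,g\in\Lambda_\infty\cap R$ and $n\ge0$, one of $f,g,\pi^n$ divides the other two.
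\item For every prime $\q\not\ni\pi$, the ring $R_\q$ is essentially of finite type over $F_\infty$. If $\Lambda_\infty\cap\q R_\q$ generates a $\q R_\q$-primary ideal, then it generates $\q R_\q$.
\end{enumerate}
Then for some $i$ there is a log regular chart $P\to R_i$ such that $P^{\gp}$ and $\Lambda$ span the same subspace of $(\Frac(R_i)^\times/R_i^\times)\otimes\Q$. In case \textup{(b)}, we can also arrange that $R_i$, with this chart, is a local ring of a log smooth $O_i$-scheme.
\end{prop}

\begin{proof}
We freely pass to cofinal sets of indices. The dimension of $R_i$ is the rank of $\Lambda/(\Lambda\cap R_i^\times)$, which does not increase with $i$. So we may assume that it has a constant value $s$. By the dimension formula, the extensions $\kappa(R_j)/\kappa(R_i)$ are then algebraic. Hence a frame of $R_i$ is also a frame of $R_j$ for $j\ge i$. In case (b) we use only frames with $t_1=\pi_i$, and we replace $t_1$ by $\pi_j$ when we pass to $R_j$.

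A frame therefore gives an increasing family of rings $A_i\subseteq R_i$. We put
\[
A:=\bigcup A_i,\qquad S:=R[1/\pi],\qquad J:=\bigcap_n\pi^nR,
\]
and we refer to the elements $t^b$ as monomials. We always choose the frame so that the monomials invertible in $S$ are those in $t_1,\dots,t_c$, for some $c\ge1$.

\smallskip
\textbf{Step 1.} Suppose that the frame has the following property.
\begin{enumerate}[label=$(\dagger)$]
\item Every monomial in $R$ lies in $J$ or divides a power of $\pi$. Of any two monomials of the second kind, one divides the other.
\end{enumerate}
Let $J_A\subseteq A$ be the ideal generated by the monomials in $J$. Then $\pi J_A=J_A$. We claim that each element of $A\setminus J_A$ is a unit of $A$ times a monomial of the second kind.

Up to a unit, an element of $A_i$ is a finite sum of terms $\gamma\,t^bz^\beta$ with $\gamma\in O_i$ and $t^b\in R_i$. Use the relation for $\pi_i$ to make each coefficient a unit, collect the terms with equal exponents, and repeat. Collecting reduces the number of terms, so we end with distinct exponents and unit coefficients. If the element is not in $J_A$, then by $(\dagger)$ one of the monomials that occur, say $t^{b_0}\notin J$, divides all the others. The quotient of the sum by $t^{b_0}$ lies in $A$. Its residue is a nonzero polynomial in $z$, so it is a unit. This proves the claim.

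Consequently $A[1/\pi]$ is local with maximal ideal $J_A$, and $V_0:=A/J_A$ is a valuation ring with fraction field $V_0[1/\pi]$. This field is generated over $F_\infty$ by $t_1,\dots,t_c,z_1,\dots,z_d$. In view of the relation for the uniformizer, it has transcendence degree at most $c+d-1$. The value group has rational rank $c-1$ modulo the values of $F_\infty^\times$, and the residue field extension has transcendence degree $d$. By Abhyankar's inequality and Theorem \ref{thm:stability}, the field $\Frac(V_0)$ is defectless.

\smallskip
\textbf{Step 2.} We show that
\begin{enumerate}[label=$(*)$]
\item $S$ is a local ring essentially of finite type over $F_\infty$, its maximal ideal is $J$ and is generated by elements of $\Lambda_\infty$, and $V:=R/J$ is a valuation ring.
\end{enumerate}
Choose a frame with $t_1=\pi_i$ and all $t_j\in\Lambda_\infty$. It satisfies $(\dagger)$ by (i). Let $\widetilde A$ be the integral closure of $A$ in $\Frac(R)$. By Lemma \ref{lem:frame}, $R$ is a localization of $\widetilde A$, and $\Frac(R)$ is finite over $\Frac(A)$.

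The ring $\widetilde A[1/\pi]$ is semilocal. Its Jacobson radical $\mathfrak N$ is the radical of $J_A\widetilde A[1/\pi]=J_A\widetilde A$, so $\mathfrak N\subseteq\widetilde A$ by normality. It follows that $\widetilde A/\mathfrak N$ is the integral closure of $V_0$ in the product of fields $\widetilde A[1/\pi]/\mathfrak N$. Its localization $R/\mathfrak NR$ is therefore a valuation ring extending $V_0$, and it becomes a field when $\pi$ is inverted. Since $\pi\mathfrak N=\mathfrak N$, we conclude that $\mathfrak NR=J$.

Now $J$ is an ideal of $S$, the ring $S/J$ is a field, and $1+J\subseteq R^\times$. Hence $S$ is local with maximal ideal $J=\sqrt{J_AS}$. Condition (ii) gives the rest of $(*)$.

The field $S/J$ is finitely generated over $F_\infty$, so it is finite over $\Frac(V_0)$. Thus the value group $\Gamma$ and the residue field of $V$ are finite over those of $V_0$. Note also that, by $(*)$, every frame satisfies $(\dagger)$.

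\smallskip
\textbf{Step 3.} We choose a new frame such that
\begin{equation}\label{eq:frame}
J_AS=J,\qquad\text{and $V_0$ and $V$ have the same value group.}
\end{equation}
Take $t_{c+1},\dots,t_s\in\Lambda_\infty$ to be a basis of the lattice $\Lambda_\infty/(\Lambda_\infty\cap S^\times)$. By $(*)$, this ensures the first condition. By Step 2, every element of $S^\times$ has a positive power in $\Lambda_\infty R^\times$. So, for large $i$, we may choose $t_1,\dots,t_c$ in $S^\times$.

In case (b), the subgroup $v(\overline F^\times)$ of $\Gamma$ is divisible. Hence $\Gamma/v(\overline F^\times)$ is torsion-free, and so it is a lattice of rank $c-1$. Let $t_2,\dots,t_c$ lift a basis of it. Let $z$ lift a separating transcendence basis of $\kappa(V)$ over the algebraically closed field $\overline\kappa$. Then \eqref{eq:frame} holds, and $\kappa(V)/\kappa(V_0)$ is separable.

In case (a), $\Gamma$ is a lattice of rank $c$. Let $t_1,\dots,t_c$ lift a basis of it. Then $\pi=t^aw$ with $a\ne0$ and $w\in R^\times$, but the residue of $w$ may be algebraic over $\kappa$. To remedy this, take variables $x_1,\dots,x_c$ and replace each $R_i$ by $R_i(x)$, the localization of $R_i[x]$ at the extension of the maximal ideal. These rings are quasi-toric of dimension $s$. Their union satisfies $(*)$, with $V$ replaced by its Gauss extension, which has the same value group. Now replace $t_j$ by $t_jx_j$ for $j\le c$, and put $z_1:=wx^{-a}$. The residue of $z_1$ is transcendental, so we can complete these elements to a frame satisfying \eqref{eq:frame}.

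If the monomials of this frame generate the maximal ideal of $R_i(x)$, then the original $t^b$ generate that of $R_i$, by faithful flatness. So in both cases it suffices to prove the following: for large $i$, the maximal ideal $\m_i$ of $A_i$ generates that of $R_i$, and in case (b) the map $A_i\to R_i$ is essentially \'etale. Indeed, in case (b), the ring $A_i$ is a local ring of $O_i[P][z]/(t_1-\pi_i)$. This is log smooth over $O_i$, because $t_1$ generates a direct summand of $P^{\gp}$ (\cite[Theorem 3.5]{Kat89}).

\smallskip
\textbf{Step 4.} Let $w_1=1,w_2,\dots,w_f\in R$ lift a basis of $\kappa(V)$ over $\kappa(V_0)$. We claim that
\begin{equation}\label{eq:span}
R^h=A^hw_1+\dots+A^hw_f.
\end{equation}
By Step 1 and \eqref{eq:frame}, the extension $\Frac(V^h)/\Frac(V_0^h)$ has degree $f$. The value of $\sum\gamma_jw_j$, for $\gamma_j\in\Frac(V_0^h)$, is the least of the values of the $\gamma_j$. Therefore $V^h=\bigoplus V_0^hw_j$. In other words, \eqref{eq:span} holds modulo $JR^h$.

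The monoid of all $t^b$ in $S$ is finitely generated, so $A[1/\pi]$ is essentially of finite type over $F_\infty$. Hence $\widetilde A[1/\pi]$ is finite over it. Since $R^h$ is a direct factor of $\widetilde A\otimes_AA^h$, the ring $R^h[1/\pi]$ is finite over $A^h[1/\pi]$. Furthermore, $J_AA^h$ is an ideal of $A^h[1/\pi]$ contained in the Jacobson radical. As $J_AS=J$, Nakayama's lemma shows that the $w_j$ generate $R^h[1/\pi]$ over $A^h[1/\pi]$. Thus
\[
JR^h=J_AR^h[1/\pi]=\sum J_AA^hw_j,
\]
and \eqref{eq:span} follows.

\smallskip
\textbf{Step 5.} The rings $A_i^h$ and $R_i^h$ are domains, algebraic over $A_i$ and $R_i$ respectively. So they embed in $R^h$, and their unions are $A^h$ and $R^h$. By \eqref{eq:span}, for large $i$ the module
\[
C_i:=A_i^hw_1+\dots+A_i^hw_f
\]
is a subring of $R_i^h$ whose fraction field contains $\Frac(R_i)$.

The $w_j$ generate $C_i/\m_iC_i$ over $\kappa(A_i)$, and their images in $\kappa(V)$ are linearly independent. Hence $C_i/\m_iC_i$ embeds in $\kappa(V)$ and is a field. Since $\dim C_i=s$, the monoid of the frame is a log regular chart of $C_i$. By (L1), $C_i$ is normal.

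On the other hand, by Lemma \ref{lem:frame}, $R_i^h$ is integral over $A_i^h$ and is generated over it by elements of $R_i$. Therefore $R_i^h=C_i$, and $\m_i$ generates the maximal ideal of $R_i$.

In case (b), we also have $\kappa(R_i)\otimes_{\kappa(A_i)}\kappa(V_0)=\kappa(V)$, so $\kappa(R_i)/\kappa(A_i)$ is separable. Thus $A_i\to R_i$ is injective and unramified. Since $A_i$ is normal, it is essentially \'etale by \cite[Expos\'e I, Th\'eor\`eme 9.5]{SGA1}.
\end{proof}

\section{Log regular (resp.~log smooth) models}\label{sec:models}

We now apply Proposition \ref{prop:limit} to the local rings of models at their stable points.

\subsection{Colorless models}

\begin{defn}
A model $Y$ is \emph{colorless} if for every $f\in\Lambda$ there is a $G$-invariant Cartier divisor $E_f$ on $Y$ which agrees with $\Div(f)$ near every stable point.
\end{defn}

Equivariant morphisms send stable points to stable points. Hence a model that dominates a colorless model is colorless, and so is a normalized finite base change of a colorless model.

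\begin{lem}\label{lem:colorless}
A colorless model exists.
\end{lem}

\begin{proof}
Let $Y$ be a model with an ample linearized line bundle $L$, and let $f\in\Lambda$. For large $n$, the sections $\sigma\in H^0(X,L^n)$ such that $f\sigma$ is regular form a nonzero $B$-module. Thus $f$ is a ratio of two semi-invariant sections, and we may scale them so that they extend to $Y$.

For such a section $\sigma$, let $W\subseteq H^0(Y,L^n)$ be the $G$-submodule generated by $\sigma$, and let $\mathfrak b$ be its base ideal. We claim that $\mathfrak b$ is invertible on $X$. Let $E$ be the $G$-stable part of $\Div(\sigma)$ on $X$. Since $X$ is toroidal, $E$ agrees with $\Div(\sigma)$ at every stable point. The non-Cartier locus of $E$ is closed, $G$-stable and has no stable point, so it is empty. For the same reason, $W$ generates $L^n(-E)$ on $X$. This proves the claim.

The normalized blow-up of $\mathfrak b$ is therefore a model. On it, $\mathfrak b$ defines an invariant Cartier divisor $E_\sigma$, and $W$ generates $L^n(-E_\sigma)$. The sections of this bundle that vanish at a given stable point form a $G$-submodule, which cannot contain $\sigma$. So $E_\sigma$ agrees with $\Div(\sigma)$ at every stable point. It suffices to repeat this for the sections arising from finitely many generators of $\Lambda/F^\times$.
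\end{proof}

\begin{prop}\label{prop:quasitoric}
Let $Y$ be a colorless model, and let $y$ be a stable point of its special fiber.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The ring $\sO_{Y,y}$ is quasi-toric with respect to $\Lambda$.
\item Let $Y'$ be a model dominating $Y$, and let $y'$ be a stable point over $y$. Then $\kappa(y')$ is algebraic over the subfield generated by $\kappa(y)$ and the residues of the elements of $\Lambda\cap\sO_{Y',y'}^\times$.
\end{enumerate}
Moreover, $Y$ has only finitely many stable points.
\end{prop}

\begin{proof}
Put $H:=\bigoplus_nH^0(Y,L^n)$, where $L$ is ample and linearized.

We first show that $\Lambda\cap\m_y$ generates an $\m_y$-primary ideal. Near $y$, its zero locus is an intersection of $G$-stable divisors, and it lies in the special fiber. Hence every generic point $y_1$ of this locus is stable. Suppose that $y_1\ne y$, and let $\p_1\subsetneq\p$ be the homogeneous primes of $H$ corresponding to $y_1$ and $y$. The $G_\kappa$-module $\p/\p_1$ contains a nonzero homogeneous semi-invariant. Apply Theorem \ref{thm:power} to it, and take the component of the lift in the appropriate degree and weight. We obtain a homogeneous semi-invariant $\sigma\in\p\setminus\p_1$. In the same way, there is a homogeneous semi-invariant $\sigma_0\notin\p$ of positive degree. Then $\sigma^{\deg\sigma_0}/\sigma_0^{\deg\sigma}$ lies in $\Lambda\cap\m_y$ and does not vanish at $y_1$, a contradiction.

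In particular, $y$ is a generic point of an intersection of components of $D_Y$. Together with Lemma \ref{lem:generic}, this shows that there are finitely many stable points.

Let $r$ be the rank of $\Lambda/F^\times$, and let $\rho$ be the rank of $(\Lambda\cap\sO_{Y,y}^\times)/O^\times$. Then $\Lambda/(\Lambda\cap\sO_{Y,y}^\times)$ has rank $r+1-\rho$, and Lemma \ref{lem:krull} gives
\begin{equation}\label{eq:upper}
\dim\sO_{Y,y}\le r+1-\rho.
\end{equation}
Let $u$ be the dimension of a general $U$-orbit in $X_{\overline F}$. Semi-invariants with linearly independent weights are algebraically independent $U$-invariants, so $\dim X\ge r+u$.

Put $k:=\overline\kappa$, and let $Z$ be a reduced irreducible component of $\overline{\{y\}}\times_\kappa k$. Choose a discrete valuation ring $O_1$ dominating $O$ with residue field $k$. The homogeneous coordinate ring $H_Z$ of $Z$ is a quotient of $H\otimes O_1$, and $(H\otimes O_1)^U=H^U\otimes O_1$ by flatness. The part of $H^U$ of a given degree and weight is a free $O$-module of rank at most one, because $X$ is spherical. By Theorem \ref{thm:power}, a power of any homogeneous semi-invariant of $H_Z$ is therefore a scalar multiple of the restriction of a semi-invariant of $H$.

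Every element of $k(Z)^U$ is a ratio of $U$-invariant elements of $H_Z$ of the same degree, and these are sums of semi-invariants. We conclude that
\begin{equation}\label{eq:invariants}
\text{$k(Z)^U$ is algebraic over the field generated by $k$ and $\Lambda\cap\sO_{Y,y}^\times$.}
\end{equation}
Let $u_Z$ be the dimension of a general $U$-orbit in $Z$. The dimension of stabilizers is upper semicontinuous on $Y$, so $u_Z\le u$. By Rosenlicht's theorem and \eqref{eq:invariants},
\[
\dim Z=u_Z+\trdeg_kk(Z)^U\le u+\rho.
\]
Hence
\[
\dim\sO_{Y,y}=\dim X+1-\dim Z\ge r+1-\rho.
\]
With \eqref{eq:upper}, this proves (1). It also shows that $u_Z=u$.

For (2), choose a component $Z'$ for $y'$ in the same way, and let $Z$ be the component that it dominates. General $U$-orbits in $Z'$ and in $Z$ have the same dimension $u$. So $Z'\to Z$ has finite fibers on a general orbit. By Rosenlicht's theorem, $k(Z')$ is algebraic over the compositum of $k(Z)$ and $k(Z')^U$. Now apply \eqref{eq:invariants} to $Z'$.
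\end{proof}

By Lemma \ref{lem:generic} and Proposition \ref{prop:quasitoric}, every stable point of $D_Y$ is a zero of an element of $\Lambda$. It follows that, near any stable point of a colorless model,
\begin{equation}\label{eq:boundary}
D_Y=\bigcup_{f\in\Lambda}\operatorname{Supp}\Div(f).
\end{equation}

\begin{eg}\label{eg:conic}
A colorless model need not be log regular. Let $O=\Z_2$ and $G=\mathrm{SL}_2$, and let $Y=\PP^2_O$ be the space of binary forms $a\xi^2+b\xi\eta+c\eta^2$. The divisor $D_Y$ is the union of the special fiber and the conic $b^2=4ac$. These meet along the $G$-stable line $2=b=0$. Let $y$ be the generic point of this line.

The chart $a=1$ contains all the stable points, and on it $\Lambda/F^\times$ is generated by $b^2-4c$. So $Y$ is colorless. However, $\Lambda\cap\m_y$ generates $(2,b^2)$ rather than $\m_y=(2,b)$. The conic is not normal at $y$, because $b/2$ is integral over its local ring. By (L1), $Y$ is not log regular. If we blow up the line, then the strict transform of the conic has a point over $y$ with the inseparable residue field extension $\mathbb F_2(\sqrt c)/\mathbb F_2(c)$.
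\end{eg}

\subsection{Ascent and homogeneity}

\begin{lem}\label{lem:ascent}
Let $Y$ be a colorless model, $Y'$ a model dominating it, and $y'\in Y'$ a stable point with image $y$. If $Y$ is log regular (resp.~log smooth) at $y$, then so is $Y'$ at $y'$.
\end{lem}

\begin{proof}
We may assume that $y$ lies in the special fiber. Let $P\to\sO_{Y,y}$ be a log regular chart, and regard $P^{\gp}$ as a subgroup of $K^\times$. By (L3) and \eqref{eq:boundary}, we have $\Lambda\subseteq P^{\gp}\sO_{Y,y}^\times$. The monoid $P':=P^{\gp}\cap\sO_{Y',y'}$ is fs. The scheme
\[
W:=\Spec\bigl(\sO_{Y,y}\otimes_{\Z[P]}\Z[P']\bigr)
\]
is log \'etale and birational over $\Spec\sO_{Y,y}$. By (L4) and (L1), it is log regular and normal.

Let $w\in W$ be the image of $y'$. Every element of $\Lambda\cap\sO_{Y',y'}$ lies in $\sO_{W,w}$. By Proposition \ref{prop:quasitoric}, the ideal $\m_w\sO_{Y',y'}$ is therefore $\m_{y'}$-primary, and $\kappa(y')$ is finite over $\kappa(w)$. Zariski's main theorem gives $\sO_{Y',y'}=\sO_{W,w}$. On both sides the boundary is the preimage of $D_Y$, so the lemma follows.
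\end{proof}

\begin{lem}\label{lem:homogeneous}
If a model $Y$ is log regular (resp.~log smooth) at every stable point, then it is log regular (resp.~log smooth). In this case every monomial ideal on $Y$ is $G$-stable.
\end{lem}

\begin{proof}
Let $\mu,\mathrm{pr}\colon G\times Y\to Y$ be the action and the projection. Both are smooth. For $x\in Y$, let $w$ be the generic point of $\mathrm{pr}^{-1}(x)$, and put $y:=\mu(w)$. Then $y$ is the generic point of the smallest $G$-stable closed subset containing $x$. In particular, $y$ is stable, and $x$ and $y$ lie on the same components of $D_Y$.

A divisor $E$ supported on $D_Y$ satisfies $\mu^*E=\mathrm{pr}^*E$. So it is Cartier at $x$ if and only if it is Cartier at $y$. Let $P\to\sO_{Y,y}$ be a log regular chart. By (L3), we can choose local equations at $x$ for a basis of $P^{\gp}$. This defines a homomorphism $P\to\sO_{Y,x}$, and the two induced maps $P\to\sO_{G\times Y,w}$ agree up to units. The conditions defining a log regular chart ascend and descend along flat local maps with regular fibers. Hence $Y$ is log regular at $x$.

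Log smoothness can be checked after a strict smooth cover of the source. So the locus where $Y$ is not log smooth is closed and $G$-stable. If it contains no stable point, it is empty.

Finally, let $\mathfrak a$ be a monomial ideal. The point $x$ is a specialization of $y$ with the same monoid $P$. By (L5), $\mathfrak a_x$ is generated by the equations of a set of $G$-stable divisors which is determined by $\mathfrak a_y$. The two images of any point of $G\times Y$ give the same point $y$. Thus $\mu^*\mathfrak a=\mathrm{pr}^*\mathfrak a$.
\end{proof}

\subsection{Sufficiently large models}

\begin{thm}\label{thm:large}
\
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a model of $X$ such that every model dominating it is log regular.
\item If $O$ is complete, then there are a finite extension $F'/F$ and a model of $X_{F'}$ such that every model dominating it is log smooth over the valuation ring of $F'$.
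\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $(Y_i)$ be the family of all colorless models of $X$. For (2), let $(Y_i)$ be the family of all colorless models of the varieties $X_{F_i}$, where $F_i\subseteq\overline F$ runs over the finite extensions of $F$. In both cases the family is nonempty by Lemma \ref{lem:colorless}, and it is directed by domination.

Let $\Sigma_i$ be the set of stable points at which $Y_i$ is not log regular (resp.~not log smooth). It is finite by Proposition \ref{prop:quasitoric}, and it lies in the special fiber by Lemma \ref{lem:generic}. By Lemmas \ref{lem:ascent} and \ref{lem:homogeneous}, it suffices to show that some $\Sigma_i$ is empty.

The map $Y_j\to Y_i$ sends $\Sigma_j$ into $\Sigma_i$. In case (1) this is Lemma \ref{lem:ascent}. In case (2), the map factors through the normalization of $Y_i\otimes O_j$. Over the log smooth locus of $Y_i$, the fs base change is log smooth over $O_j$. It is thus normal by (L4) and (L1), and so it coincides with this normalization. Hence Lemma \ref{lem:ascent} applies again.

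Suppose that every $\Sigma_i$ is nonempty. A directed inverse limit of nonempty finite sets is nonempty, so there is a compatible family of points $y_i\in\Sigma_i$. The rings $R_i:=\sO_{Y_i,y_i}$ are quasi-toric by Proposition \ref{prop:quasitoric}. We check the two conditions of Proposition \ref{prop:limit} for $R=\bigcup R_i$.

(i) Let $f,g\in\Lambda_\infty\cap R_i$ and $n\ge0$. The ideal sheaf
\[
\bigl(\sO_{Y_i}(-E_f)\cap\sO_{Y_i}\bigr)+\bigl(\sO_{Y_i}(-E_g)\cap\sO_{Y_i}\bigr)+\pi^n\sO_{Y_i}
\]
is $G$-stable and is trivial on the generic fiber. Its stalk at $y_i$ is $(f,g,\pi^n)$. Its normalized blow-up is one of the $Y_j$. Hence $(f,g,\pi^n)R_j$ is principal, and so it is generated by one of the three elements.

(ii) If $\pi\notin\q$, then $R_\q$ is the local ring of $X_{F_\infty}$ at a point $x$ whose image in $Y_i$ specializes to $y_i$. The divisors of the elements of $\Lambda_\infty$ are therefore $G$-stable near $x$. If some of these elements generate an $\m_x$-primary ideal, then $x$ is stable, and Lemma \ref{lem:generic} applies.

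By Proposition \ref{prop:limit} and \eqref{eq:boundary}, some $Y_i$ is log regular (resp.~log smooth) at $y_i$. This contradicts $y_i\in\Sigma_i$.
\end{proof}

\section{Semistable reduction of spherical varieties}

It remains to deduce Theorem A and its consequences.

\begin{thm}\label{thm:main}
Assume that $X$ is smooth, and let $\mathcal X$ be a flat projective $G$-scheme over $O$ with generic fiber $X$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a regular model $Y$ of $X$ which dominates $\mathcal X$ and for which $D_Y$ is a simple normal crossing divisor.
\item If $O$ is complete, then there are a finite extension $F'/F$, with valuation ring $O'$, and a strictly semistable model of $X_{F'}$ which dominates $\mathcal X\otimes_OO'$.
\end{enumerate}
\end{thm}

\begin{proof}
We first find a model dominating $\mathcal X$. Take any model $Y_0$, and let $Y_1$ be the normalized closure of the diagonal in $Y_0\times\mathcal X$. It is a normal projective $G$-scheme, so a power of an ample line bundle on it is linearizable (\cite{Sum}). Thus $Y_1$ is a model.

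By Theorem \ref{thm:large}, $Y_1$ is dominated by a log regular model. In the situation of (2), it is dominated by a log smooth model after a finite extension of $F$. By Lemma \ref{lem:generic}, Proposition \ref{prop:toric} applies to these models. All the monomial ideals that it uses are $G$-stable by Lemma \ref{lem:homogeneous}, and the generic fiber is not modified. Hence the result is again a model, and it has the required properties.
\end{proof}

\begin{cor}\label{cor:general}
Assume that $O$ is complete. Let $X_0$ be a projective geometrically spherical variety under a connected reductive group over $F$. After a finite extension of $F$, there is an equivariant projective birational morphism $X\to X_0$, which is an isomorphism over the open orbit, such that $X$ has a strictly semistable model.
\end{cor}

\begin{proof}
Extend $F$ so that the group is split. It is then the generic fiber of a split reductive group over $O$. Over $\overline F$, the variety $X_0$ has an equivariant resolution by a smooth projective toroidal variety (\cite[Section 29]{Tim}). This resolution is defined over a finite extension of $F$. Apply Theorem \ref{thm:main} (2) to any model of it.
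\end{proof}

\begin{cor}
Let $X$ be a smooth projective toroidal spherical variety under a split reductive group over a number field. Then $X$ is the generic fiber of a regular scheme, flat and proper over the ring of integers, to which the action of the split reductive group scheme extends.
\end{cor}

\begin{proof}
Take the closure of $X$ in the projective space of a stable lattice. It is smooth outside finitely many primes. At each of these primes, apply Theorem \ref{thm:main} (1) over the local ring. The resulting modifications are isomorphisms on the generic fiber, so they spread out and glue.
\end{proof}

\end{document}
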